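\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb}
\def\Re{\operatorname{Re}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\baselineskip=15pt

\title[Volume of the Kobayashi Indicatrix of Some Ellipsoids]
{On the Volume of the Kobayashi Indicatrix \\
of Some Convex Ellipsoids in $\mathbb C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In connection with the Suita conjecture, B\l ocki and Zwonek found the
volume of the Kobayashi indicatrix of the ellipsoids
$\{|z_1|^{2m}+|z_2|^2<1\}$, $m\geq 1/2$, and of $\{|z_1|+|z_2|<1\}$ at
the points $(b,b)$. They deduced that the latter volume is $C^3$ but not
$C^{3,1}$ in $b$. We give short self-contained proofs which need no
computer algebra. For the second ellipsoid the whole indicatrix is
parametrized by a single map, and its volume reduces to one integral over
the unit circle. This integral gives the formulas for all $b$ at once and
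shows that the singularity is exactly of the type $(4b-1)_+^{7/2}$.
\end{abstract}

\maketitle

\section*{\bf Introduction}

Let $\Omega$ be a bounded convex domain in $\mathbb C^n$ and $w\in\Omega$.
The Bergman kernel $K_\Omega(w)$ is determined, up to a bounded factor, by
the volume of the Kobayashi indicatrix
  $$I_\Omega(w)=\{\varphi'(0)\colon\varphi\in\mathcal O(\Delta,\Omega),
     \ \varphi(0)=w\},$$
where $\Delta$ is the unit disc. Namely, with $\lambda$ the Lebesgue measure,
  $$1\leq K_\Omega(w)\,\lambda(I_\Omega(w))\leq 4^n.$$
The lower bound, a higher-dimensional form of the Suita conjecture, is due
to B\l ocki \cite{B} (for the case of equality see \cite{W}), and the upper
one to B\l ocki and Zwonek \cite{BZ1}. To see how large the product can
be, these authors computed $\lambda(I_\Omega(w))$ in \cite{BZ2} for two
kinds of ellipsoids with known Bergman kernel. Our aim is to give simpler
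proofs of both theorems of that paper. The first one reads as follows.

\begin{thm}\label{thm1}
Let $\Omega_m=\{z\in\mathbb C^2\colon|z_1|^{2m}+|z_2|^2<1\}$, where
$m\geq 1/2$, and let $0\leq b<1$. If $m\notin\{2/3,2\}$ then
  $$\begin{aligned}
  \frac{\lambda(I_{\Omega_m}((b,0)))}{\pi^2}
   ={}&\frac m{m+1}-\frac{4m-1}{2m}b^2+\frac{3m}{3m-1}b^4
      +\frac{m\,b^6}{2(m-2)(3m-2)}\\
   &-\frac{3(m-1)b^{2m+2}}{2m(m-2)(m+1)}
      -\frac{(m-1)b^{6m+2}}{2m(3m-2)(3m-1)}.
  \end{aligned}$$
In the two remaining cases
  $$\begin{aligned}
  \lambda(I_{\Omega_{2/3}}((b,0)))&=\frac{\pi^2}{80}
    \big(32-100b^2-27b^{10/3}+160b^4-65b^6+40b^6\log b\big),\\
  \lambda(I_{\Omega_2}((b,0)))&=\frac{\pi^2}{240}
    \big(160-420b^2+288b^4-25b^6-120b^6\log b-3b^{14}\big).
  \end{aligned}$$
\end{thm}

Most of the work in \cite{BZ2} goes into the second theorem. To state it, put
  $$\begin{aligned}
  P(b)&=1-8b^2-16b^3+76b^4-80b^5+80b^6-64b^7+30b^8,\\
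  N(b)&=37-305b+922b^2-1214b^3+754b^4-554b^5+444b^6-180b^7,
  \end{aligned}$$
and write $x_+=\max\{x,0\}$.

\begin{thm}\label{thm2}
Let $\Omega=\{z\in\mathbb C^2\colon|z_1|+|z_2|<1\}$ and
$V(b)=\lambda(I_\Omega((b,b)))$. Then $V(b)=\pi^2P(b)/6$ for
$0\leq b\leq 1/4$. For $1/4\leq b<1/2$, with $\theta=\arctan\sqrt{4b-1}$,
\begin{equation}\label{main}
\begin{aligned}
  V(b)={}&\frac\pi6P(b)(\pi-4\theta)
     +\frac{8\pi b(1-2b)^3(1-2b+4b^2-4b^3)}{(1-b)^2}\,\theta\\
     &+\frac{\pi(1-2b)N(b)}{72(1-b)}\sqrt{4b-1}.
\end{aligned}
\end{equation}
Near $b=1/4$ we have
\begin{equation}\label{sing}
  V(b)=\frac{\pi^2}6P(b)+(4b-1)_+^{7/2}g(b),
\end{equation}
where $g$ is real analytic and $g(1/4)=8\pi/105$. In particular,
$V\in C^3((0,1/2))$, and $V$ fails to be $C^{3,1}$ at $1/4$.
\end{thm}

In \cite{BZ2} formula \eqref{main} is written with three different inverse
trigonometric functions. We check at the end of the paper that the two
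forms agree. The expansion \eqref{sing} is a little more precise than the
regularity statement given there.

The proof of Theorem \ref{thm2} in \cite{BZ2} starts from the
classification of complex geodesics in \cite{JPZ} and divides the
indicatrix according to which components of a geodesic have zeros. (The
same division underlies the description of the Kobayashi metric of $\Omega$
in \cite{CZ}.) Each type of piece has its own parametrization, Jacobian and
domain of integration. For $b>1/4$ one must integrate inverse trigonometric
functions of algebraic arguments, and the regularity is found by
differentiating the result four times. These computations rely on
{\it Mathematica}.

We use instead one parametrization of the solid indicatrix, built from the
nearest-point projection onto the bidisc. Its Jacobian is a $2\times2$
determinant. The volumes of the pieces are never evaluated separately:
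Stokes' theorem moves everything to the unit circle, where the terms
combine into the integral \eqref{key}. The exponent $7/2$ can be read off
from this integral, and to evaluate it one only has to integrate the Poisson
kernel and a quartic polynomial in $\cos t$. For Theorem \ref{thm1} the
gain is more modest. We use the same discs as \cite{BZ2} (see also
\cite{BFK}), but compute a plane area in place of a four-dimensional
Jacobian. Neither proof uses the classification of geodesics or general
theorems on their existence and uniqueness.

\section{\bf Extremal discs in convex complex ellipsoids}

It is immediate from the definition and the Cauchy estimates that the
indicatrix of a bounded convex domain is a bounded, convex and balanced
neighbourhood of $0$. If the domain is also balanced, its indicatrix at $0$
is its closure, by the Schwarz lemma. This gives both theorems for $b=0$,
so from now on $b>0$.

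Let $\rho(z)=|z_1|^{2p_1}+|z_2|^{2p_2}$, where $p_j\geq 1/2$, and
$\mathcal E=\{\rho<1\}$. The discs in the following lemma are those of
Jarnicki, Pflug and Zeinstra \cite{JPZ} (for $p_1=p_2=1/2$ see also Gentili
\cite{G}). We need only the easy fact that they are extremal, which follows
from Lempert's argument for stationary discs \cite{L}.

\begin{lem}\label{disc}
Suppose that $s_j>0$, $\alpha_j\in\bar\Delta$ and $a\in\Delta$ satisfy
\begin{equation}\label{bd}
  s_1|1+\alpha_1\zeta|^2+s_2|1+\alpha_2\zeta|^2=|1+a\zeta|^2,
     \qquad|\zeta|=1.
\end{equation}
Let $B_j$ be a unimodular multiple of either $1$ or
$(\zeta+\bar\alpha_j)/(1+\alpha_j\zeta)$, the latter being allowed only if
$|\alpha_j|<1$, and set
  $$\varphi_j(\zeta)=s_j^{1/(2p_j)}B_j(\zeta)
     \left(\frac{1+\alpha_j\zeta}{1+a\zeta}\right)^{1/p_j},\qquad j=1,2.$$
If $w=\varphi(0)\in\mathcal E$, then
$\varphi'(0)\in\partial I_{\mathcal E}(w)$.
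\end{lem}

\begin{proof}
By \eqref{bd}, $\rho\circ\varphi=1$ on $\partial\Delta$. The maximum
principle gives $\varphi(\Delta)\subset\mathcal E$, so
$\varphi'(0)\in I_{\mathcal E}(w)$. The functions
  $$h_j=p_js_j(1+\alpha_j\zeta)(\zeta+\bar\alpha_j)/\varphi_j$$
are holomorphic in $\Delta$, and bounded because $1/p_j\leq2$. On
$\partial\Delta$, away from the zeros of $\varphi_j$, we have
$h_j/\zeta=|1+a\zeta|^2\rho_{z_j}(\varphi)$. If
$\psi\in\mathcal O(\Delta,\mathcal E)$ and $\psi(0)=w$, then by the convexity
of $\rho$
  $$2\Re\sum_jh_j\frac{\psi_j-\varphi_j}\zeta
     \leq|1+a\zeta|^2(\rho(\psi)-1)\leq0
     \quad\text{a.e. on }\partial\Delta.$$
The sum is a bounded holomorphic function in $\Delta$, and taking its mean
value we get
  $$\Re\sum_jh_j(0)\big(\psi_j'(0)-\varphi_j'(0)\big)\leq0.$$
For $\psi\equiv w$ the inequality is strict, so $h(0)\neq0$. Thus
$I_{\mathcal E}(w)$ has a supporting hyperplane at $\varphi'(0)$.
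\end{proof}

\section{\bf Proof of Theorem \ref{thm1}}

The convex set $I=I_{\Omega_m}((b,0))$ is balanced and invariant under
rotations of the second coordinate. Hence $\lambda(I)/\pi^2$ is the area of
its image under $X\mapsto(x,y)=(|X_1|^2,|X_2|^2)$. For $0<s<1$ and
$0\leq r\leq1$ condition \eqref{bd} holds with
  $$\alpha_1=r,\quad\alpha_2=0,\quad a=sr,\quad s_1=s,
     \quad s_2=(1-s)(1-sr^2).$$
We take $B_2=\zeta$, so that $y=s_2$ for $X=\varphi'(0)$. Put $\beta=b^2$
and $\ell=m-1$. We arrange $\varphi_1(0)=b$ in two ways.

The choice $B_1=1$, $s=\beta^m$, $0\leq r\leq1$ gives
$x=\beta r^2(1-s)^2/m^2$. This is a segment starting on the $y$-axis.

The choice $B_1=(\zeta+r)/(1+r\zeta)$, $s=t^m$, $r=b/\sqrt t$,
$\beta<t<1$ gives an arc from the end of that segment to the $x$-axis.
With $A=\ell+s$ and $C=\ell-(2m-1)s$ we have on it
  $$\sqrt x=\frac{mt-A\beta}{m\sqrt t},\qquad
    \frac{d\sqrt x}{dt}=\frac{mt+C\beta}{2mt^{3/2}},\qquad
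    \frac{dy}{dt}=-t^{m-2}(mt+C\beta).$$
Since $C\geq-m$, along the whole curve $x$ increases and $y$ decreases. By
Lemma \ref{disc} the curve lies in the image of $\partial I$. As it joins
the two axes, and every ray from $0$ meets $\partial I$ once, it is all of
this image. Therefore
\begin{equation}\label{area}
  \frac{\lambda(I)}{\pi^2}=\int x\,|dy|
   =\frac{\beta^{m+1}(1-\beta^m)^3}{2m^2}
    +\int_\beta^1\frac{t^{m-3}}{m^2}(mt-A\beta)^2(mt+C\beta)\,dt.
\end{equation}
The integrand is a sum of powers of $t$. For $m\notin\{2/3,2\}$ it has the
primitive
  $$\begin{aligned}
  \Phi(t)={}&\frac{mts}{m+1}-\frac\beta m\Big(\ell s+\frac{2m+1}2s^2\Big)
    +\frac{\beta^2}{mt}\Big(-\ell s+2\ell s^2+\frac{4m-1}{3m-1}s^3\Big)\\
   &+\frac{\beta^3}{m^2t^2}\Big(\frac{\ell^3s}{m-2}+\frac{\ell(3-2m)s^2}2
     +\frac{\ell(3-4m)s^3}{3m-2}-\frac{s^4}2\Big),\qquad s=t^m.
  \end{aligned}$$
Here $\Phi(1)$ is the sum of the first four terms in the theorem, while
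  $$\Phi(\beta)=\frac{\beta^{m+1}(1-\beta^m)^3}{2m^2}
     +\frac{3\ell\beta^{m+1}}{2m(m-2)(m+1)}
     +\frac{\ell\beta^{3m+1}}{2m(3m-2)(3m-1)}.$$
This proves the first formula. The other two are its limits, because
\eqref{area} is continuous in $m$: the two terms with a pole at $m=2/3$ add
up in the limit to $b^6(\frac12\log b-\frac{13}{16})$, and those with a pole
at $m=2$ to $-b^6(\frac12\log b+\frac5{48})$. \qed

\section{\bf Proof of Theorem \ref{thm2}}

Fix $0<b<1/2$, let $I=I_\Omega((b,b))$ and set
  $$\delta=1-2b,\qquad k=b(1-b),\qquad D=b^2\delta=k^2-b^4.$$

\vskip 7pt

\noindent{\bf A parametrization of the indicatrix}

\vskip 7pt

For $\xi\in\mathbb C^2$ put
  $$r_j=\max\{1,|\xi_j|\},\qquad\eta_j=\xi_j/r_j,\qquad v_j=2b(r_j-1),
     \qquad a=b(\eta_1+\eta_2).$$
Thus $\eta$ is the point of $\bar\Delta^2$ nearest to $\xi$. (Encoding a
point of a convex set together with a normal vector in this way is a
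standard device, familiar from Steiner's formula and from the normal maps
of \cite{R}.) Define
  $$\begin{gathered}
  \Psi(\xi)=2b(\xi_1-a,\xi_2-a),\qquad
  Q(\eta)=b|\eta_1|^2+b|\eta_2|^2-b^2|\eta_1+\eta_2|^2,\\
  E=\{\xi\in\mathbb C^2\colon Q(\eta)+v_1+v_2<\delta\}.
  \end{gathered}$$
Since $Q\geq0$, the set $E$ is a bounded open neighbourhood of $0$.

\begin{lem}\label{par}
The map $\Psi$ is a bi-Lipschitz homeomorphism of $\mathbb C^2$ and
$\operatorname{int}I\subset\Psi(E)\subset\bar I$.
\end{lem}

\begin{proof}
The first claim holds because $\xi\mapsto(a,a)$ is a contraction, with
constant $2b<1$. For $\xi\in\partial E$ consider the disc
  $$\varphi_j(\zeta)=b\,\frac{1+2\xi_j\zeta+\eta_j^2\zeta^2}{(1+a\zeta)^2},
    \qquad\varphi(0)=(b,b),\quad\varphi'(0)=\Psi(\xi).$$
It has the form required in Lemma \ref{disc}. If $|\xi_j|\leq1$, take
$\alpha_j=\xi_j$, $s_j=b$ and $B_j=1$. Otherwise write
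$2r_j=\kappa+1/\kappa$ with $0<\kappa<1$, and take $\alpha_j=\kappa\eta_j$,
$s_j=b/\kappa$ and $B_j=\eta_j(\zeta+\bar\alpha_j)/(1+\alpha_j\zeta)$. In
both cases
  $$s_j|1+\alpha_j\zeta|^2=b+b|\eta_j|^2+v_j+2b\Re(\eta_j\zeta),
     \qquad|\zeta|=1,$$
so \eqref{bd} is just the equation $Q(\eta)+v_1+v_2=\delta$. It follows that
$\partial\Psi(E)\subset\partial I$. Each of the connected sets
$\operatorname{int}I$ and $\mathbb C^2\setminus\bar I$ is therefore either
contained in $\Psi(E)$ or disjoint from it. The first contains $0=\Psi(0)$
and the second is unbounded, which proves the lemma.
\end{proof}

Hence $V=\int_EJ\,d\lambda$, where $J$ is the real Jacobian of $\Psi$. The
differential $L_j$ of $\xi_j\mapsto\eta_j$ is the identity if $|\xi_j|<1$,
and it is $1/r_j$ times the orthogonal projection onto the line
$i\eta_j\mathbb R$ if $|\xi_j|>1$. The identity $\det(1-AB)=\det(1-BA)$
reduces $J$ to a determinant on $\mathbb R^2$:
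  $$J=16b^4\det(1-bL_1-bL_2).$$
With $t=\arg(\xi_2/\xi_1)$, this determinant equals
  $$\delta^2,\qquad(1-b)\Big(1-b-\frac b{r_1}\Big),\qquad
    \Big(1-\frac b{r_1}\Big)\Big(1-\frac b{r_2}\Big)
      -\frac{b^2\cos^2t}{r_1r_2},$$
when respectively neither, only the first, or both of $|\xi_1|,|\xi_2|$
exceed $1$. In these three cases we thus have
\begin{equation}\label{jac}
\begin{aligned}
  J&=16D^2,\\
  Jr_1\,dr_1&=(4k^2v_1+8kD)\,dv_1,\\
  Jr_1r_2\,dr_1dr_2&=\big(v_1v_2+2k(v_1+v_2)+4D+4b^4\sin^2t\big)\,dv_1dv_2.
\end{aligned}
\end{equation}

\vskip 7pt

\noindent{\bf Reduction to the unit circle}

\vskip 7pt

For $z\in\bar\Delta$ let
  $$q=Q(1,z)=k|z-c|^2+q_0,\qquad u=\delta-q,\qquad
    \text{where }\ c=\frac b{1-b},\quad q_0=\frac Dk.$$
The maximum of $u$ is $M=\delta-q_0=\delta^2/(1-b)$. For $z=e^{it}$ we have
$q=2k-2b^2\cos t$ and
\begin{equation}\label{u}
  u=\mu+2b^2\cos t=1-4b+4b^2\cos^2(t/2),\qquad\mu:=\delta-2k=1-4b+2b^2.
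\end{equation}
Primes on $u$ will denote derivatives in $t$. The Poisson kernel at $c$ is
  $$\Pi=\frac{1-c^2}{|e^{it}-c|^2}=\frac{q_0}{q-q_0}=\frac D{k(M-u)}.$$

\begin{lem}\label{circle}
For $0<b<1/2$ and $W=5u+4\delta-8\mu-8k\Pi$ we have
\begin{equation}\label{key}
  V=8\pi^2D\delta^2+\frac{8\pi^2}3kM^3+\frac\pi6\int_0^\pi u_+^3W\,dt.
\end{equation}
\end{lem}

\begin{proof}
Where $|\xi_1|,|\xi_2|>1$, write $\xi=e^{i\phi}(r_1,r_2e^{it})$. Then $E$ is
given by $v_1+v_2<u(e^{it})$. Integrating \eqref{jac} over this triangle we
get the contribution
\begin{equation}\label{out}
  \pi\int_{-\pi}^\pi\Big(\frac1{12}u_+^4+\frac{4k}3u_+^3
      +\big(4D+(u')^2\big)u_+^2\Big)dt.
\end{equation}

In the rest of $E$ we may, by symmetry, assume that $|\xi_2|<|\xi_1|$ and
double the result. If $|\xi_1|<1$, write $\xi=\zeta(1,z)$ with $z\in\Delta$.
Then $d\lambda(\xi)=|\zeta|^2d\lambda(\zeta)d\lambda(z)$ and $E$ is given by
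$|\zeta|^2<\min\{1,\delta/q\}$. If $|\xi_1|>1$, write $\xi=e^{i\phi}(r_1,z)$
with $z\in\Delta$. Then $E$ is given by $v_1<u(z)$. By \eqref{jac} these
parts together contribute $8\pi\int_\Delta G\,d\lambda$, where
  $$G=2D^2\min\{1,\delta/q\}^2+4kDu_++k^2u_+^2.$$
This is a function of $q$ alone. Differentiating separately for $q<\delta$
and $q>\delta$, we see that $G=k\,d\Gamma/dq$ for the $C^1$ function
  $$\Gamma(q)=2D\,\frac{q-q_0}q\,(\delta^2-u_+^2)-\frac k3u_+^3.$$
In polar coordinates about $c$ this says that
$d\big(\Gamma\,d\arg(z-c)\big)=2G\,d\lambda$. On the unit circle
  $$d\arg(z-c)=\frac{1+\Pi}2\,dt=\frac q{2(q-q_0)}\,dt.$$
Stokes' theorem in $\Delta\setminus\{c\}$ now gives
  $$\begin{aligned}
  8\pi\int_\Delta G\,d\lambda
   &=4\pi\int_{\partial\Delta}\Gamma\,d\arg(z-c)-8\pi^2\Gamma(q_0)\\
   &=8\pi^2D\delta^2+\frac{8\pi^2}3kM^3
     -\pi\int_{-\pi}^\pi\Big(4Du_+^2+\frac{2k}3(1+\Pi)u_+^3\Big)dt.
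  \end{aligned}$$
When we add \eqref{out}, the terms $4Du_+^2$ cancel. Since $u''=\mu-u$,
integration by parts gives
  $$\int_{-\pi}^\pi(u')^2u_+^2\,dt=\frac13\int_{-\pi}^\pi(u-\mu)u_+^3\,dt.$$
The remaining integrand is the even function
$\frac\pi{12}u_+^3(5u-4\mu+8k-8k\Pi)=\frac\pi{12}u_+^3W$.
\end{proof}

\vskip 7pt

\noindent{\bf Evaluation of the integral}

\vskip 7pt

Let $\sigma=\sqrt{(4b-1)_+}$, $\theta=\arctan\sigma$ and $\tau=\pi-4\theta$.
For $b>1/4$ we have $\cos(\tau/2)=\sigma/(2b)$ and
$\sin(\tau/2)=\delta/(2b)$. By \eqref{u}, $u$ is positive on $[0,\tau)$ and
negative on $(\tau,\pi]$. Moreover,
  $$2b^2\sin\tau=\delta\sigma,\qquad\int_0^\tau\Pi\,dt=\pi-2\theta,$$
since $2\arctan(\delta^{-1}\tan(t/2))$ is a primitive of $\Pi$. The
statement about the sign of $u$ and these two formulas also hold for
$b\leq1/4$, when $\tau=\pi$, so we can treat all $b$ together. As
$k\Pi u^3=kM^3\Pi-D(u^2+Mu+M^2)$, formula \eqref{key} becomes
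\begin{equation}\label{poly}
\begin{aligned}
  V={}&8\pi^2D\delta^2+\frac{4\pi}3kM^3(\pi+2\theta)\\
   &+\frac\pi6\int_0^\tau\big(5u^4+(4\delta-8\mu)u^3+8D(u^2+Mu+M^2)\big)dt.
\end{aligned}
\end{equation}

Let $S_n=\int_0^\tau u^ndt$, so that $S_0=\tau$ and
$S_1=\mu\tau+\delta\sigma$. For $n\geq2$ the function $u^{n-1}u'$ vanishes at
$0$ and $\tau$. Integrating its derivative, with $(u')^2=4b^4-(u-\mu)^2$, we
get $nS_n=(2n-1)\mu S_{n-1}+(n-1)(4b^4-\mu^2)S_{n-2}$. Hence
  $$\begin{aligned}
  S_2&=(\mu^2+2b^4)\tau+\tfrac32\mu\,\delta\sigma,\\
  S_3&=(\mu^3+6\mu b^4)\tau+\big(\tfrac{11}6\mu^2+\tfrac83b^4\big)\delta\sigma,\\
  S_4&=(\mu^4+12\mu^2b^4+6b^8)\tau
      +\big(\tfrac{25}{12}\mu^3+\tfrac{55}6\mu b^4\big)\delta\sigma.
  \end{aligned}$$
The integral in \eqref{poly} is therefore $T\tau+U\delta\sigma/12$, where
  $$\begin{aligned}
  T&=\mu^3(4\delta-3\mu)+12b^4\mu(\mu+2\delta)+30b^8+8D(\mu^2+2b^4)
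       +8DM(\mu+M)\\
   &=P(b)-8b\delta^3(1+4b-2b^2)+8DM(\mu+M),\\
  U&=\mu^2(88\delta-51\mu)+b^4(294\mu+128\delta)+144D\mu+96DM\\
   &=37-268b+558b^2-80b^3-478b^4-264b^5+180b^6+\frac{96b^2\delta^3}{1-b}
    =\frac{N(b)}{1-b}.
  \end{aligned}$$
From $kM+D=k\delta$ we get
  $$kM^3+DM(\mu+M)=b\delta M(\delta^2+b\mu)=b\delta^3(1-2b-2b^2),$$
so that $T=P(b)-48D\delta^2-8kM^3$. Inserting this in \eqref{poly} we arrive at
  $$V=\frac\pi6P(b)(\pi-4\theta)+8\pi(4D\delta^2+kM^3)\theta
     +\frac{\pi\delta N(b)}{72(1-b)}\,\sigma.$$
For $b\leq1/4$ this is $\pi^2P(b)/6$. For $b\geq1/4$ it is \eqref{main},
because
  $$4D\delta^2+kM^3=\frac{b\delta^3\big(4b(1-b)^2+\delta^3\big)}{(1-b)^2}
     =\frac{b\delta^3(1-2b+4b^2-4b^3)}{(1-b)^2}.$$

\vskip 7pt

\noindent{\bf The singularity at $b=1/4$}

\vskip 7pt

If $u_+^3$ is replaced by $u^3$, the right-hand side of \eqref{key} becomes
real analytic in $b\in(0,1/2)$. It equals $\pi^2P(b)/6$ for $b\leq1/4$, hence
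for all $b$. So for $b>1/4$
  $$V-\frac{\pi^2}6P(b)=\frac\pi6\int_\tau^\pi(-u)^3W\,dt.$$
The substitution $2b\cos(t/2)=\sigma x$ gives $u=(1-4b)(1-x^2)$ and turns
this into \eqref{sing}, with
  $$g(b)=\frac\pi3\int_0^1\Big(5u+4\delta-8\mu-\frac{8D}{M-u}\Big)
     \frac{(1-x^2)^3\,dx}{\sqrt{4b^2-(4b-1)x^2}}.$$
This function is real analytic in a neighbourhood of $1/4$. At $b=1/4$ the
expression in large parentheses equals $2-1-3/4=1/4$, so
$g(1/4)=\frac\pi6\int_0^1(1-x^2)^3dx=8\pi/105$. Thus $V$ is $C^3$ near
$1/4$ and $V^{(4)}(b)\to\infty$ as $b\downarrow1/4$. Elsewhere $V$ is real
analytic by the formulas already proved. \qed

\vskip 10pt

It remains to compare \eqref{main} with the expression given in \cite{BZ2}
for $b\geq1/4$, which in our notation is
  $$\begin{aligned}
  &\frac{2\pi^2b\delta^3(4-6b+3b^2-2b^3)}{3(1-b)^2}
   +\frac{\pi R(b)}{6(1-b)^2}\arccos\Big(-1+\frac{4b-1}{2b^2}\Big)
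   +\frac{\pi\delta N(b)}{72(1-b)}\,\sigma\\
  &\qquad+\frac{4\pi b\delta^4(7b^2+2b-2)}{3(1-b)^2}\arctan\sigma
   +\frac{4\pi b^2\delta^4(2-b)}{(1-b)^2}\arctan\frac{1-3b}{(1-b)\sigma},
  \end{aligned}$$
where
  $$\begin{aligned}
  R(b)={}&1-18b+89b^2-144b^3-76b^4+424b^5-260b^6\\
     &-176b^7+238b^8-124b^9+30b^{10}\\
    ={}&(1-b)^2P(b)-16b\delta^3(1-3b^2+b^3).
  \end{aligned}$$
The arccosine is $\tau=\pi-4\theta$, because $u=0$ at $t=\tau$. The last
arctangent is $\pi/2-3\theta$, because its argument is
$(1-3\sigma^2)/(3\sigma-\sigma^3)=\cot3\theta$. The terms with $P$ and $N$
are then the same as in \eqref{main}. The others add up to
$\pi b\delta^3/(3(1-b)^2)$ times
  $$\begin{aligned}
  &2\pi(4-6b+3b^2-2b^3)-8(1-3b^2+b^3)(\pi-4\theta)+4\delta(7b^2+2b-2)\theta\\
  &\qquad+6b\delta(2-b)(\pi-6\theta)=24(1-2b+4b^2-4b^3)\theta,
  \end{aligned}$$
which gives the middle term of \eqref{main}.

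\end{document}
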